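\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\usepackage[a4paper,margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\,d}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Mcont}{\mathcal M_c^+}
\newcommand{\qform}{\mathfrak q}
\newcommand{\Refl}{\mathsf R}

\title[The second weighted Neumann and Steklov eigenvalues]
{Isoperimetric bounds for the second weighted Neumann and Steklov eigenvalues in dimensions three through six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35P15; Secondary 49R05, 58E20}
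\keywords{Weighted Neumann eigenvalues, Steklov eigenvalues, Harmonic maps, Folding, Stability}

\begin{document}

\begin{abstract}
For $3\le n\le6$, we prove that two equal balls maximize the mass-normalized second weighted Neumann eigenvalue. Every bounded open set $\Om\subset\R^n$ and every finite nonatomic measure $\mu$ on $\overline\Om$ satisfy
\[
\overline\lambda_2^N(\Om,\mu)\,|\Om|^{(2-n)/n}\le\frac{n(n-1)}{n-2}(2\omega_n)^{2/n}\sin^2\vartheta_n,
\]
where $\vartheta_n$ is the first turning angle of the rotational harmonic-map profile. We identify the equality cases and prove a quadratic stability estimate. The result contains the first-eigenvalue inequality of Chen, Liu, and Yang, and it gives the sharp bound for the second Steklov eigenvalue in these dimensions. We also show that $k$ equal balls do not maximize the $k$th eigenvalue for any $k\ge3$ and $n\ge3$. Together with Vinokurov's results for $n\ge7$, this shows that in every dimension $n\ge3$, equal balls are optimal exactly when $k\le2$.
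\end{abstract}
\maketitle

\section{Introduction}

Among Euclidean domains of given volume, the ball has the largest first positive Neumann eigenvalue, by the work of Szeg\H{o} \cite{Sz} and Weinberger \cite{We}. For the second positive eigenvalue the maximizer is a pair of equal balls. Girouard, Nadirashvili, and Polterovich \cite{GNP} proved the corresponding bound for simply connected planar domains, and Bucur and Henrot \cite{BH} proved it in general. Ji \cite{Ji} recently showed that the pattern stops at the third eigenvalue.

We study the same questions when the mass distribution is free to vary. This includes the Steklov problem
\[
\Delta u=0\quad\text{in }\Om,\qquad \partial_\nu u=\sigma u\quad\text{on }\partial\Om,
\]
with eigenvalues $0=\sigma_0\le\sigma_1\le\cdots$ normalized as $\sigma_k(\Om)|\partial\Om|\,|\Om|^{(2-n)/n}$. Colbois, El Soufi, and Girouard \cite{CEG} showed that this quantity is bounded in terms of $k$ and $n$. In the plane its supremum is $8\pi k$, by Girouard, Karpukhin, and Lagac\'e \cite{GKL}.

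For $n\ge7$, Vinokurov \cite{Vi} found the sharp weighted Neumann and Steklov bounds for $k=1$ and $k=2$, using the singular map $x/|x|$. His bounds also hold for $3\le n\le6$, but they are not sharp there. Chen, Liu, and Yang \cite{CLY} settled the case $k=1$ in these dimensions by using a smooth rotational harmonic map. In this paper we settle the remaining case $k=2$, $3\le n\le6$, and we disprove the analogous statement for all $k\ge3$ and $n\ge3$.

\subsection{Variational framework and normalization}
For a bounded open set $\Om\subset\R^n$, put $\mathscr D(\Om)=H^1(\Om)\cap C^0(\overline\Om)$. Let $\Mcont(\overline\Om)$ be the set of nonzero finite nonnegative nonatomic Radon measures on $\overline\Om$. For such a measure, define
\[
\lambda_k^N(\Om,\mu)=\inf_{V}\ \sup_{0\ne v\in V}\frac{\int_\Om|\nabla v|^2\dd x}{\int_{\overline\Om}v^2\dd\mu},
\qquad
\overline\lambda_k^N(\Om,\mu)=\mu(\overline\Om)\lambda_k^N(\Om,\mu).
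\]
Here $V$ ranges over the $(k+1)$-dimensional subspaces of $\mathscr D(\Om)$ on which the denominator is positive definite. If $|\partial\Om|=\mathcal H^{n-1}(\partial\Om)$ is finite, the boundary measure gives $\overline\lambda_k^N=\sigma_k(\Om)|\partial\Om|$. For sets that are not Lipschitz, this is the definition of $\sigma_k$. We set
\[
\Lambda_k^*(n)=\sup_{\Om,\mu}\ \overline\lambda_k^N(\Om,\mu)\,|\Om|^{(2-n)/n},
\]
where $\Om$ is admissible in the sense of \cite[Definition~1.1]{Vi}. That class contains all bounded Lipschitz domains. Domains need not be connected.

\subsection{Main results}
Let $B=B_1(0)$ and $\omega_n=|B|$. For $3\le n\le6$, let $f$ be the regular J\"ager--Kaul profile \cite{JK}, determined by
\begin{equation}\label{eq:profile}
\begin{cases}
\ \displaystyle f''+\frac{n-1}{r}f'-\frac{n-1}{r^2}\sin f\cos f=0,\quad 0<r<1,\\
\ f(0)=0,\qquad f'>0\text{ on }(0,1),\qquad f'(1)=0.
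\end{cases}
\end{equation}
Put $\vartheta_n=f(1)$ and $U(r\theta)=(\sin f(r)\,\theta,\cos f(r))$. For $n\ge7$, put $\vartheta_n=\pi/2$ and $U(r\theta)=\theta$. In all dimensions, write
\[
Q=|\nabla U|^2,\qquad E_n=\frac{n(n-1)}{n-2}\omega_n\sin^2\vartheta_n,\qquad C_n=E_n\,\omega_n^{(2-n)/n}.
\]
By \cite[Theorem~1.1]{CLY} and \cite[Theorem~1.5]{Vi}, we have $\Lambda_1^*(n)=C_n$, attained by $(B,Q\dd x)$. Hence $k$ separated copies of this pair have $\overline\lambda_k^N=kE_n$, and $\Lambda_k^*(n)\ge k^{2/n}C_n$.

\begin{theorem}\label{thm:main}
Let $3\le n\le6$. There is $\gamma_n>0$ such that every bounded open set $\Om\subset\R^n$ with $|\Om|=2\omega_n$ and every $\mu\in\Mcont(\overline\Om)$ satisfy
\begin{equation}\label{eq:main}
\overline\lambda_2^N(\Om,\mu)\le 2E_n-\gamma_n\inf_{a,b\in\R^n}\bigl|\Om\mathbin\triangle\bigl(B_1(a)\cup B_1(b)\bigr)\bigr|^2 .
\end{equation}
The value $2E_n$ is attained by two separated copies of $(B,Q\dd x)$. Conversely, if $\overline\lambda_2^N(\Om,\mu)=2E_n$, then $\Om$ agrees up to a null set with the union of two disjoint balls $B_1(a)$ and $B_1(b)$, and $\mu$ is a positive multiple of
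\[
\bigl(Q(x-a)\mathbf 1_{B_1(a)}+Q(x-b)\mathbf 1_{B_1(b)}\bigr)\dd x .
\]
\end{theorem}

\begin{remark}
The earlier bound \cite[Theorem~1.10]{Vi} is $2E_n/\sin^2\vartheta_n$. Applying Theorem~\ref{thm:main} to two distant copies of a pair $(\Om,\mu)$ with $|\Om|=\omega_n$ recovers the inequality $\overline\lambda_1^N(\Om,\mu)\le E_n$ of \cite{CLY}, with a remainder quadratic in $\inf_a|\Om\mathbin\triangle B_1(a)|$. The balls in \eqref{eq:main} are allowed to overlap. For stability in the unweighted problem, see \cite{BP,Li}.
\end{remark}

\begin{theorem}\label{thm:higher}
For every $n\ge3$ and $k\ge3$, there are a bounded Lipschitz domain $\Om\subset\R^n$ and an absolutely continuous $\mu\in\Mcont(\overline\Om)$ such that
\[
|\Om|\le k\omega_n,\qquad \overline\lambda_k^N(\Om,\mu)>kE_n .
\]
\end{theorem}

\begin{remark}
Combining the two theorems with \cite[Theorems~1.5 and~1.6]{Vi}, we obtain for every $n\ge3$
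\[
\Lambda_k^*(n)=k^{2/n}C_n\quad\Longleftrightarrow\quad k\in\{1,2\}.
\]
We do not determine the value of $\Lambda_k^*(n)$ for $k\ge3$.
\end{remark}

Both theorems pass to the Steklov problem by homogenization.

\begin{corollary}\label{cor:steklov}
For $3\le n\le6$, every bounded open set $\Om\subset\R^n$ with $|\partial\Om|<\infty$ satisfies
\begin{equation}\label{eq:steklov}
\sigma_2(\Om)|\partial\Om|\,|\Om|^{(2-n)/n}<\frac{n(n-1)}{n-2}(2\omega_n)^{2/n}\sin^2\vartheta_n,
\end{equation}
and the constant is sharp among bounded $C^1$ domains. For all $n\ge3$ and $k\ge3$, some bounded $C^1$ domain satisfies $\sigma_k(\Om)|\partial\Om|\,|\Om|^{(2-n)/n}>k^{2/n}C_n$.
\end{corollary}

The proof of Theorem~\ref{thm:main} uses folded test maps, which go back to Nadirashvili \cite{Na}. We fold across hyperplanes, as in \cite{BH,FL,Vi}. The obstacle is a missing parameter. A map into $\Sph^n$ must satisfy $2n+2$ orthogonality conditions, while the hyperplane, the center, and the scale supply only $2n+1$ parameters. Unequal scales on the two sides would in general destroy continuity across the hyperplane. On the round sphere, Chen, Liu, and Vinokurov \cite{CLV} glue two different rotational maps along a common parallel, but two Euclidean balls have no such interface.

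We instead shift the latitude of the map in opposite directions on the two sides, using a cutoff that vanishes on the hyperplane. The main estimate shows that this can be done along an odd two-sphere of latitude functions without exceeding the energy $2E_n$. A parity argument then gives all the orthogonality conditions.

For Theorem~\ref{thm:higher} we borrow from Ji \cite{Ji} the idea of joining three balls in a triangle and exploiting the matching conditions around it. We perturb the density rather than the shape. For $n\le6$ we must also control a radial eigenfunction that is absent from the unweighted problem.

Section~\ref{sec:model} proves explicit bounds for the profile. Section~\ref{sec:comparison} constructs, estimates, and centers the test maps. Section~\ref{sec:proofs} proves the results stated above. Every decimal inequality below is an evaluation of elementary functions; no numerical solution of \eqref{eq:profile} is used.

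\section{The rotational comparison map}\label{sec:model}

\subsection{The model ball}
We use the following facts from \cite[Lemmas~2.1 and~2.3, Corollary~3.5]{CLY}.

\begin{lemma}\label{lem:model}
Let $3\le n\le6$. The profile $f$ extends to a smooth odd function with $f'(0)>0$, and $\vartheta_n\in(\pi/2,\pi)$. The density $Q$ is smooth and positive on $\overline B$, and $\int_BQ\dd x=E_n$. Moreover, $\lambda_1^N(B,Q\dd x)=1$, and the eigenspace is spanned by the coordinates of $U$.
\end{lemma}

Until Section~\ref{sec:higher} we assume $3\le n\le6$. We write $r=|x|$ and
\[
m=n-1,\qquad \beta=\vartheta_n-\frac\pi2,\qquad \varepsilon=\sin\beta,\qquad c=1-\varepsilon^2,\qquad
d\nu=\frac{n-2}{n\omega_n}\frac{dx}{r^2}.
\]
Thus $\nu(B_r)=r^{n-2}$. Let $h=\vartheta_n-f$ on $[0,1]$ and $h=0$ on $[1,\infty)$. Let $r_0$ be the radius at which $f=\pi/2$, so that $h(r_0)=\beta$, and put
\[
A=1-2\int_B\cos^2f\dd\nu .
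\]
With $p=rf'$, integration of \eqref{eq:profile} gives
\begin{equation}\label{eq:flux}
r^{n-2}p(r)=-m\int_r^1\rho^{n-3}\sin f\cos f\dd\rho,
\qquad\text{and hence}\qquad \int_B\sin2f\dd\nu=0 .
\end{equation}

\subsection{Explicit bounds for the profile}

\begin{lemma}\label{lem:bounds}
The function $h$ is convex, and $h(r)\le(1-r)/10$ on $[3/4,1]$. Moreover,
\[
\begin{array}{c|cccc}
n&3&4&5&6\\\hline
(n-2)\varepsilon^2\le&0.07&0.015&0.015&0.015\\
r_0\le&0.401&0.51&0.58&0.63\\
A\ge&0.634&0.866&0.866&0.866
\end{array}
\]
\end{lemma}

\begin{proof}
A dot denotes $r\,d/dr$, so that $\dot p=-(n-2)p+m\sin f\cos f$.

\emph{Step 1: a barrier.} The functions $z=\cos f$ and $y=p/\sin f$ satisfy
\[
\dot z=-(1-z^2)y,\qquad \dot y=-(n-2)y+z(m-y^2).
\]
The Taylor expansion of $f$ gives $y=1-\frac{n-2}{n+2}(1-z)+o(1-z)$ as $r\to0$. Set
\[
Y(z)=\frac{7+20z}{12+15z}\quad(n=3),\qquad Y(z)=\frac{2+15z}{7+10z}\quad(n\ge4).
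\]
Since $Y(1)=1$ and $Y'(1)<\frac{n-2}{n+2}$, we have $y<Y(z)$ for small $r$. Wherever $y=Y(z)$, the dot derivative of $y-Y(z)$ equals $-\mathcal B_n(z)$, where
\[
\mathcal B_n=(n-2)Y-z(m-Y^2)-(1-z^2)YY'.
\]
Direct computation gives
\begin{align*}
(12+15z)^3\mathcal B_3&=(1-z)(63-105z+750z^2+750z^3),\\
(7+10z)^3\mathcal B_4&=(1-z)(26-220z+600z^2+750z^3).
\end{align*}
In each cubic the first three terms form a quadratic with negative discriminant. Also $\mathcal B_n=\mathcal B_4+(n-4)(Y-z)\ge\mathcal B_4$ for $n\ge4$. Thus $\mathcal B_n>0$ on $[0,1)$, and $y\le Y(z)$ on $(0,r_0]$. In particular, $p(r_0)\le7/12$ for $n=3$ and $p(r_0)\le2/7$ for $n\ge4$.

\emph{Step 2: the bound for $\varepsilon$.} On $[r_0,1]$, regard $p$ as a function of $h\in[0,\beta]$. Then
\begin{equation}\label{eq:p-square}
p^2=P^2+2(n-2)\int_0^hp,\qquad P=\sqrt{m\bigl(\varepsilon^2-\sin^2(\beta-h)\bigr)}.
\end{equation}
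Hence $m\varepsilon^2\le p(r_0)^2$, so $\beta<\pi/4$. It follows that $P^2$ is concave, and $2hP'\le P$.

Put $b=\frac23(n-2)$. The function $u=p^2-P^2$ solves $u'=2(n-2)\sqrt{P^2+u}$, while $v=(P+bh)^2-P^2$ satisfies
\[
v'\le3bP+2b^2h\le2(n-2)\sqrt{P^2+v}.
\]
Both vanish at $0$, and $1/P$ is integrable. Gronwall's inequality gives $u\ge v$, that is, $p\ge P+bh$. Since $\int_0^\beta P\ge\frac\pi4\sqrt m\,\varepsilon^2$, equation \eqref{eq:p-square} yields
\[
p(r_0)^2\ge\varepsilon^2\Bigl(m+\frac\pi2(n-2)\sqrt m+\frac23(n-2)^2\Bigr).
\]
The bracket exceeds $4.88$, $11.1$, $19.4$, $29.7$ for $n=3,4,5,6$. With Step~1, this proves the first row.

\emph{Step 3: the bound for $r_0$.} On $(r_0,1]$, the quotient $w=p/(f-\pi/2)$ decreases from $+\infty$ to $0$ and satisfies $-\dot w\le w^2+(n-2)w+m$. Therefore
\[
\log\frac1{r_0}\ge\int_0^\infty\frac{dw}{w^2+(n-2)w+m}=\frac2\varkappa\arctan\frac{\varkappa}{n-2},
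\qquad \varkappa=\sqrt{4m-(n-2)^2}.
\]
This proves the second row.

\emph{Step 4: the bound for $A$.} On $(0,r_0]$, regard $r$ as a function of $z$. By Step~1,
\[
\int_{B_{r_0}}\cos^2f\dd\nu=\int_0^12z\,r(z)^{n-2}\dd z,\qquad
\log\frac{r_0}{r(z)}\ge\int_0^z\frac{d\zeta}{(1-\zeta^2)Y(\zeta)}.
\]
For $n\ge4$, the bound $Y\le1$ gives $r(z)^{n-2}\le0.2601\frac{1-z}{1+z}$. Hence
\[
\int_B\cos^2f\dd\nu\le0.2601(3-4\log2)+\varepsilon^2<0.067 .
\]
For $n=3$, we obtain
\[
\frac{r(z)}{r_0}\le\sqrt{\frac{1-z}{1+z}}\Bigl(\frac{7+7z}{7+20z}\Bigr)^{5/13}\le\sqrt{\frac{1-z}{1+z}}\,(1-0.223z),
\]
because the second factor is convex and lies below its chord. Thus
\[
\int_{B_{r_0}}\cos^2f\dd\nu\le r_0\Bigl(2-\frac\pi2-0.223\Bigl(\frac\pi2-\frac43\Bigr)\Bigr)\le0.37626\,r_0 .
\]
On $[r_0,1]$ we have $\cos^2f\le\tan\beta\,|\sin f\cos f|$. By \eqref{eq:flux}, this interval contributes at most $\frac12r_0p(r_0)\tan\beta\le0.08003\,r_0$. The total is less than $0.183$, which proves the third row.

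\emph{Step 5: the function $h$.} The profile equation gives
\[
\bigl(r^m(p-\sin f\cos f)\bigr)'=2r^{m-1}p\sin^2f\ge0,\qquad r^2f''=-m(p-\sin f\cos f).
\]
Hence $h$ is convex. Inserting $-\sin f\cos f\le\varepsilon$ in \eqref{eq:flux} and integrating, we get
\[
h(r)\le\frac{m\varepsilon}{(n-2)^2}\bigl(r^{2-n}-1+(n-2)\log r\bigr).
\]
By the first row, $h(3/4)\le1/40$. Convexity completes the proof.
\end{proof}

\section{Ingredients for the sharp comparison}\label{sec:comparison}

For a Lipschitz function $G$ on $\R^n$ and $d\in\R$, put
\[
N[G]=\cos^2G+\frac{r^2}{m}|\nabla G|^2,\qquad H_d=\{x_1>-d\},\qquad
I_d[G]=\int_{H_d}\bigl(N[G]-cr^2\bigr)_+\dd\nu .
\]
The map $(\cos G\,x/r,\sin G)$, whose latitude is $G$, has energy density $mN[G]/r^2$. Thus $I_d$ measures the excess of this density over the level $mc=Q|_{\partial B}$. The latitude of $U$ is $h-\beta$, and Lemma~\ref{lem:model} gives
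\begin{equation}\label{eq:normalized}
\int_BN[h-\beta]\dd\nu=c,\qquad \int_B(c-cr^2)\dd\nu=\frac{2c}n .
\end{equation}
Our aim is to keep the average of $I_d$ over the two sides of a fold at most $2c/n$. We fix $d_0$ and $\alpha_0\in(0,\pi/2)$, with $S_0=\sin^2\alpha_0$, by
\[
d_0=\frac3{10},\quad S_0=\frac16\quad(n=3),\qquad\qquad d_0=\frac12,\quad S_0=\frac{0.08}{n-2}\quad(n\ge4).
\]
Then
\begin{equation}\label{eq:angles}
\begin{aligned}
&\beta\le0.268,&&\alpha_0\le0.4206,&&\alpha_0^2\le1.062\,S_0&&(n=3),\\
&(n-2)\beta^2\le0.0151,\quad&&(n-2)\alpha_0^2\le0.0812,\quad&&\alpha_0^2\le1.014\,S_0\quad&&(n\ge4).
\end{aligned}
\end{equation}
We also write $w_n=(n-2)\omega_{n-1}/(n\omega_n)$, which equals $\frac4{3\pi}$, $\frac9{16}$, $\frac{32}{15\pi}$ for $n=4,5,6$.

\subsection{Nearby centers and the cutoff}
When the center is close to the hyperplane, the equator map already suffices.

\begin{lemma}\label{lem:equator}
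There is $d_1>d_0$ such that $I_d[0]\le I_{d_1}[0]<2c/n$ for all $d\le d_1$.
\end{lemma}

\begin{proof}
Since $I_d[0]$ is continuous and nondecreasing in $d$, it suffices to show $I_{d_0}[0]<2c/n$. Let $M=\int_{B\setminus H_{d_0}}(1-r^2)\dd\nu$. Dilation gives $I_{d_0}[0]\le c^{1-n/2}(2/n-M)$. Because $c^{n/2}\ge1-n\varepsilon^2/2$, we only need $M>\varepsilon^2$. For $n=3$,
\[
M=\frac12\int_{d_0}^1(1-r^2)\Bigl(1-\frac{d_0}r\Bigr)dr>0.075 .
\]
For $n\ge4$, we use $r^{-2}\ge1$ and slice $B$ by hyperplanes:
\[
M\ge\frac{2w_n}{n+1}\int_{1/2}^1t(1-t^2)^{(n+1)/2}\dd t=\frac{2w_n(3/4)^{(n+3)/2}}{(n+1)(n+3)}.
\]
This exceeds $0.0088$, $0.0074$, $0.0059$ for $n=4,5,6$. Now apply Lemma~\ref{lem:bounds}.
\end{proof}

For $d\ge d_0$, define a cutoff $\phi=\phi_d$ by
\[
\phi_d=
\begin{cases}
\ \min\{1,\tfrac32\eta_+\},\quad \eta=\dfrac{|x+2de_1|-|x|}{2d},&n=3,\\[2mm]
\ \min\{1,2(x_1+d)_+\},&n\ge4.
\end{cases}
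\]
It is Lipschitz, depends continuously on $d$, and vanishes outside $H_d$. It equals one on any given ball once $d$ is large.

For $n=3$, put $R=1.136$ and $K_d=\{1/2<r<1\}\setminus H_d$. For $n\ge4$, put $R=1.11^{1/m}$ and $K_d=\varnothing$. The cost of the cutoff and the saving from the removed cap are
\[
D(d)=\int_B(1-\phi^2)\dd\nu+\frac{\alpha_0^2}{mS_0}\int_{B_R}r^2|\nabla\phi|^2\dd\nu,\qquad
\Gamma(d)=\frac c{S_0}\int_{K_d}(1-r^2)\dd\nu .
\]

\begin{lemma}\label{lem:cutoff}
Let $d\ge d_0$. Then $\nu(K_d)\le0.147$, $|\nabla\phi|\le2$ for $r\ge1$, and
\begin{equation}\label{eq:far}
1+\frac{\alpha_0^2}mr^2|\nabla\phi|^2\le cr^2\qquad(r\ge R).
\end{equation}
Moreover, $D(d)-\Gamma(d)\le D_*$, where $D_*=0.45$ for $n=3$ and $D_*=0.74$ for $n\ge4$.
\end{lemma}

\begin{proof}
Write $x=r\theta$, and first let $n\ge4$. Then $|\nabla\phi|\le2$, and \eqref{eq:far} follows from $R^{-2}\le c-4\alpha_0^2/m$. On $B$ we have $\phi\ge\min\{1,(1+2\theta_1)_+\}$. The probability density of $\theta_1$ on $\Sph^{n-1}$ is at least $1/2$ on $[-1/2,0]$, so $\int_B\phi^2\dd\nu\ge\frac12+\frac1{12}$. The gradient of $\phi$ is supported in a slab of width $1/2$. Since $w_n/m\le0.142$,
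\[
D(d)\le\frac5{12}+1.014\cdot\frac{2w_nR^m}{m}<0.74 .
\]

Now let $n=3$, and put $\tilde r=|x+2de_1|=r+2d\eta$. The law of cosines gives
\[
|\nabla\eta|^2=\frac{1-\eta^2}{r\tilde r},\qquad d\nu=\frac12\,dr\,d\theta_1=\frac{\tilde r}{2r}\,dr\,d\eta,
\]
where the angle about the axis has been integrated out. The half-space $H_d$ corresponds to $0<\eta\le1$ and $r\ge d(1-\eta)$. In particular $r|\nabla\phi|\le3/2$, and \eqref{eq:far} follows from $1+\frac98\alpha_0^2\le0.93R^2$. We also find
\begin{equation}\label{eq:cutoff-gradient}
\frac12\int_{B_R}r^2|\nabla\phi|^2\dd\nu=\frac9{16}\int_0^{2/3}(1-\eta^2)\bigl(R-d(1-\eta)\bigr)_+\dd\eta .
\end{equation}
For $d\le1$ this equals $\frac{23}{72}R-\frac29d$. In the same range $\nu(B\setminus H_d)=\frac12(1-d+d\log d)$, so
\begin{align*}
\int_B(1-\phi^2)\dd\nu
&=\nu(B\setminus H_d)+\int_0^{2/3}\Bigl(1-\frac94\eta^2\Bigr)\int_{d(1-\eta)}^1\Bigl(\frac12+\frac{d\cdot\eta}r\Bigr)dr\dd\eta\\
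&=\frac{13}{18}-\Bigl(\frac23-J\Bigr)d+\frac7{18}d\log d,
\end{align*}
where
\[
J=\int_0^{2/3}\eta\Bigl(1-\frac94\eta^2\Bigr)\log\frac1{1-\eta}\dd\eta=\sum_{j\ge1}\frac{2(2/3)^{j+2}}{j(j+2)(j+4)}<\frac1{18}.
\]
For the last bound, the tail from $j=3$ is at most three times its first term. Consequently, for $d\le1$,
\[
D(d)\le1.108-0.847d+\tfrac7{18}d\log d .
\]
On the other hand,
\[
\Gamma(d)\ge3c\int_{1/2}^1(1-r^2)\Bigl(1-\frac dr\Bigr)_+dr\ge0.58-0.888d .
\]
Thus $D-\Gamma\le0.528+0.041d+\frac7{18}d\log d$. This convex function is less than $0.45$ at $d=0.3$ and at $d=0.65$, hence between them.

The function $D$ is nonincreasing, by \eqref{eq:cutoff-gradient} and because $\eta$ is nondecreasing in $d$ at each point. So $D(d)\le D(0.65)<0.449$ for $d\ge0.65$. Finally, $\nu(K_d)\le\frac12\int_{1/2}^1(1-0.3/r)\dd r<0.147$.
\end{proof}

\subsection{A two-sphere of latitude functions}
Let
\[
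\Sigma=\partial\bigl([-1,1]\times[-\beta,\beta]\times[-\alpha_0,\alpha_0]\bigr),
\]
and put $h_s(x)=\sgn(s)\,h(|x|/|s|)$, with $h_0=0$. The function $h_s+\tau+\alpha\phi$ is odd in $(s,\tau,\alpha)\in\Sigma$. The following estimate is the main step of the paper.

\begin{proposition}\label{prop:key}
Let $d\ge d_0$ and $(s,\tau,\alpha)\in\Sigma$ with $s\ge0$. Put
\[
G_\pm=h_s+\tau\pm\alpha\phi_d,\qquad \ell=s^{n-2},\qquad S=\sin^2\alpha,\qquad T=\sin^2(\tau+\beta).
\]
Then
\[
\frac{I_d[G_+]+I_d[G_-]}2\le\frac{2c}n-\frac{S+\ell T}{200}.
\]
\end{proposition}

\begin{proof}
We may assume $\alpha\ge0$. Write $N_\pm=N[G_\pm]$ and $\varphi_\pm=\tau\pm\alpha\phi$, and let $\langle\,\cdot\,\rangle$ denote the average over the two signs. We estimate the four terms in
\begin{equation}\label{eq:split}
\begin{aligned}
I_d[G_\pm]={}&\int_B(N_\pm-cr^2)\dd\nu+\int_{H_d\setminus B}(N_\pm-cr^2)_+\dd\nu\\
&+\int_B(cr^2-N_\pm)_+\dd\nu-\int_{B\setminus H_d}(N_\pm-cr^2)_+\dd\nu .
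\end{aligned}
\end{equation}

\emph{Step 1: the main term.} For $g=\pi/2-f$ and a constant $X$, we have
\[
\cos^2(g+X)=\cos^2g-\cos2g\sin^2X-\tfrac12\sin2g\sin2X .
\]
By \eqref{eq:flux}, \eqref{eq:normalized}, and scaling, every constant $\varphi$ therefore satisfies
\begin{equation}\label{eq:shift}
\int_BN[h_s+\varphi]\dd\nu=c-\ell A\sin^2(\varphi+\beta)+(1-\ell)(\varepsilon^2-\sin^2\varphi).
\end{equation}
Next, $\langle\cos^2(u\pm\psi)\rangle=\cos^2u-\cos2u\sin^2\psi$ and $\sin(\alpha\phi)\ge\phi\sin\alpha$. The mixed gradient terms cancel in the average, so
\[
\langle N_\pm\rangle\le\langle N[h_s+\tau\pm\alpha]\rangle+S(1-\phi^2)+\frac{\alpha^2}mr^2|\nabla\phi|^2 .
\]
Using \eqref{eq:shift} and $\langle\sin^2(u\pm\alpha)\rangle=\sin^2u\cos2\alpha+S$, we bound the averaged first term of \eqref{eq:split} by
\begin{equation}\label{eq:term1}
\begin{aligned}
\frac{2c}n&-\ell A(T\cos2\alpha+S)+(1-\ell)(\varepsilon^2-\sin^2\tau\cos2\alpha-S)\\
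&+S\int_B(1-\phi^2)\dd\nu+\frac{\alpha^2}m\int_Br^2|\nabla\phi|^2\dd\nu .
\end{aligned}
\end{equation}

\emph{Step 2: the excess outside $B$.} For $r>1$,
\[
N_\pm-cr^2=\varepsilon^2-\sin^2\varphi_\pm-c(r^2-1)+\frac{\alpha^2}mr^2|\nabla\phi|^2,
\]
and this is nonpositive for $r\ge R$ by \eqref{eq:far}. Let
\[
\zeta_0=\varepsilon^2-\sin^2\tau,\qquad \zeta_\pm=\max_{0\le\psi\le\alpha}\bigl(\varepsilon^2-\sin^2(\tau\pm\psi)\bigr)\in[0,\varepsilon^2].
\]
One of $\zeta_\pm$ equals $\zeta_0$. The identity $\sin^2u-\sin^2v=\sin(u+v)\sin(u-v)$ gives
\begin{equation}\label{eq:zeta}
\zeta_0\le\sqrt T\sin2\beta,\qquad \zeta_\pm\le\zeta_0+\sqrt S\sin2\beta .
\end{equation}
For $0\le\zeta\le\varepsilon^2$, integration in the variable $r^2$ gives
\[
\int_{r>1}\bigl(\zeta-c(r^2-1)\bigr)_+\dd\nu\le\frac{n-2}{4c}\max\{1,c^{(4-n)/2}\}\,\zeta^2\le\frac{\kappa\,\zeta^2}{\sin^22\beta},
\]
where $\kappa=0.07$ for $n=3$ and $\kappa=0.016$ for $n\ge4$. Hence the averaged second term of \eqref{eq:split} is at most
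\begin{equation}\label{eq:term2}
Z+\frac{\alpha^2}m\int_{B_R\setminus B}r^2|\nabla\phi|^2\dd\nu,\qquad Z=\frac{\kappa\langle\zeta_\pm^2\rangle}{\sin^22\beta}.
\end{equation}
From \eqref{eq:zeta}, the inequality $(u+v)^2\le5u^2+\frac54v^2$, and $\varepsilon^2/(4c)\le S_0/8$, we get
\begin{equation}\label{eq:Z}
Z\le\kappa\Bigl(3T+\frac58S\Bigr),\qquad Z\le\frac\kappa8S_0,\qquad\text{and}\qquad Z\le\frac\kappa2S\ \text{ if }|\tau|=\beta .
\end{equation}

\emph{Step 3: the deficiency inside $B$.} Here we use $N_\pm\ge\cos^2G_\pm$, $0\le h_s\le h$, and $|\varphi_\pm|\le\beta+\alpha_0<0.689$.

For $3/4\le r\le1$, Lemma~\ref{lem:bounds} gives $\cos^2G_\pm\ge\cos^2\varphi_\pm-(1-r)/10$. Since $c(1+r)\ge1.6$ and $|\tau|\le\beta$,
\[
cr^2-N_\pm\le\xi_\pm-\tfrac32(1-r),\qquad \xi_\pm=\bigl(\sin^2(\tau\pm\alpha)-\varepsilon^2\bigr)_+ .
\]
This shell therefore contributes at most $\frac{n-2}3\langle\xi_\pm^2\rangle$. The last expression is even and convex in $\tau\in[-\beta,\beta]$. It is bounded by its value at $\tau=\beta$, which is
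\[
\frac{n-2}6\,S\Bigl[\sin^2(\alpha+2\beta)+\bigl(\sin(\alpha-2\beta)\bigr)_+^2\Bigr].
\]
For $n=3$, the bracket is at most $\sin^2(0.957)<0.67$ if $\alpha\le2\beta$; otherwise it equals $1-\cos2\alpha\cos4\beta\le5/9$. For $n\ge4$, it is at most $2\alpha_0^2+8\beta^2$. By \eqref{eq:angles}, the shell contributes at most $J_*S$, where $J_*=0.112$ for $n=3$ and $J_*=0.048$ for $n\ge4$.

Now suppose that $cr^2>N_\pm$ at a point with $r<3/4$. Then $|G_\pm|>\arccos r>0.722$. Since $|\varphi_\pm|<0.689$, it follows that $s>0$ and
\begin{equation}\label{eq:bad}
h(r/s)+\varphi_\pm>\arccos r .
\end{equation}
The function $\Delta(\rho)=\arccos\rho-h(\rho)$ is concave on $[0,1]$. By Lemma~\ref{lem:bounds}, it exceeds $0.689$ at $r_0$ and at $3/4$. Since \eqref{eq:bad} implies $\Delta(r)<\varphi_\pm$, we must have $r<r_0$. Then \eqref{eq:bad} gives $h(r/s)>\arccos r_0-0.689>\beta$, so $r/s<r_0$. Using concavity on $[0,r_0]$ and $\Delta(0)=-\beta$, we conclude that
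\[
\varphi_\pm+\beta>\Delta(r/s)+\beta\ge\frac rs\cdot\frac{\arccos r_0}{r_0}.
\]
Put $X_-=\tau+\beta$ and $X_+=X_-+\alpha$, so that $\varphi_\pm+\beta\le X_\pm$. We have $X_\pm\le0.957$ for $n=3$ and $X_\pm\le0.376$ for $n\ge4$. Integrating $r^2$ over the ball that contains these points, we bound their contribution by
\[
\frac{n-2}n\Bigl(\frac{sr_0X_\pm}{\arccos r_0}\Bigr)^n\le0.014\,\ell X_\pm^2 .
\]
Finally, $\langle X_\pm^2\rangle\le\frac32X_-^2+\alpha^2$, $X_-^2\le1.11\,T$, and $\alpha^2\le1.062\,S$. The averaged third term of \eqref{eq:split} is thus at most
\begin{equation}\label{eq:term3}
J_*S+\ell(0.024\,T+0.015\,S).
\end{equation}

\emph{Step 4: the removed cap.} Let $n=3$. On $K_d$ we have $\phi=0$ and $r>r_0$. Hence $-\beta\le G_\pm\le\tau+\beta$, and $G_\pm=\tau$ for $r\ge s$. It follows that $N_\pm\ge c-T\mathbf 1_{B_s}$ on $K_d$. Since $K_d\cap B_s\subset sK_d$, we have $\nu(K_d\cap B_s)\le0.147\ell$. Therefore
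\begin{equation}\label{eq:term4}
\int_{B\setminus H_d}(N_\pm-cr^2)_+\dd\nu\ge S_0\Gamma(d)-0.147\,\ell T\ge S\,\Gamma(d)-0.147\,\ell T .
\end{equation}
For $n\ge4$ this is trivial, because $\Gamma=0$.

\emph{Step 5: conclusion.} Combine \eqref{eq:term1}, \eqref{eq:term2}, \eqref{eq:term3}, and \eqref{eq:term4}. Since $\alpha^2\le S\alpha_0^2/S_0$, Lemma~\ref{lem:cutoff} gives
\[
\langle I_d[G_\pm]\rangle-\frac{2c}n\le\ell\,\mathcal E_1+(1-\ell)\,\mathcal E_0,
\]
where
\begin{align*}
\mathcal E_1&=(D_*+J_*+0.015-A)S+(0.171-A\cos2\alpha)T+Z,\\
\mathcal E_0&=\varepsilon^2-\sin^2\tau\cos2\alpha-(1-D_*-J_*)S+Z .
\end{align*}
The constants are
\[
\begin{array}{c|ccccc}
&D_*+J_*&\kappa&A\ge&\cos2\alpha\ge&\varepsilon^2/S_0\le\\\hline
n=3&0.562&0.07&0.634&2/3&0.42\\
n\ge4&0.788&0.016&0.866&0.92&0.1875
\end{array}
\]
The first bound in \eqref{eq:Z} gives $\mathcal E_1\le-0.013\,S-0.04\,T$. This proves the proposition when $s=1$. If $s<1$, then $\alpha=\alpha_0$ or $|\tau|=\beta$. The other two bounds in \eqref{eq:Z} give
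\begin{align*}
\mathcal E_0&\le\bigl(\varepsilon^2/S_0-1+D_*+J_*+\kappa/8\bigr)S\le-0.009\,S&&(\alpha=\alpha_0),\\
\mathcal E_0&\le\bigl(2\varepsilon^2-1+D_*+J_*+\kappa/2\bigr)S\le-0.18\,S&&(|\tau|=\beta).
\end{align*}
The proposition follows.
\end{proof}

\subsection{Folding and mass transplantation}
Fix a continuous function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,d_0]$ and $\chi=1$ on $[d_1,\infty)$. For $e\in\Sph^{n-1}$, let $\phi_{d,e}$ be $\phi_d$ with $e_1$ replaced by $e$, and let $\Refl_e$ be the reflection in $e^\perp$.

Given $e\in\Sph^{n-1}$, $t\ge0$, $a\in\R^n$, and $(s,\tau,\alpha)\in\Sigma$, set
\[
F(x)=x-2\min\{x\cdot e+t,0\}\,e,\qquad y=F(x)-a,\qquad d=t+a\cdot e .
\]
The map $x\mapsto y$ sends each side of the hyperplane $\{x\cdot e=-t\}$ isometrically onto $\{y\cdot e>-d\}$. For $d\ge d_0$, put
\[
G(x)=h_s(y)+\tau+\alpha\sgn(x\cdot e+t)\,\phi_{d,e}(y).
\]
This function is Lipschitz because the cutoff vanishes on the hyperplane. Define $W=(W',W_{n+1})$, with values in $\Sph^n$, by
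\begin{equation}\label{eq:W}
W_{n+1}=\chi(d)\sin G,\qquad W'=\sqrt{1-W_{n+1}^2}\ \frac y{|y|},
\end{equation}
where $W_{n+1}=0$ for $d\le d_0$. The map $W$ is locally Lipschitz away from the at most two points where $y=0$. Replacing $(s,\tau,\alpha)$ by its negative changes only the sign of $W_{n+1}$.

\begin{lemma}\label{lem:transplant}
There is $c_0=c_0(n)>0$ such that, whenever $|\Om|=2\omega_n$ and $s\ge0$,
\[
2E_n-\int_\Om|\nabla W|^2\dd x\ge\int_\Om\bigl(mc-|\nabla W|^2\bigr)_+\dd x+c_0\bigl(1-\chi(d)^2+S+\ell T\bigr).
\]
\end{lemma}

\begin{proof}
Write $\chi=\chi(d)$. Almost everywhere,
\begin{equation}\label{eq:density}
|\nabla W|^2\le\chi^2\Bigl(|\nabla G|^2+\frac{m\cos^2G}{|y|^2}\Bigr)+(1-\chi^2)\frac m{|y|^2}.
\end{equation}
In the variable $y$, and after a rotation, $G$ equals $G_+$ on one side of the hyperplane and $G_-$ on the other. Convexity of the positive part gives
\[
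\int_{\R^n}\bigl(|\nabla W|^2-mc\bigr)_+\dd x\le\frac{mn\omega_n}{n-2}\Bigl(\chi^2\bigl(I_d[G_+]+I_d[G_-]\bigr)+2(1-\chi^2)I_d[0]\Bigr).
\]
By Proposition~\ref{prop:key}, Lemma~\ref{lem:equator}, and $S+\ell T\le1$, the right side is at most $4E_n/n-c_0(1-\chi^2+S+\ell T)$. Since $mc|\Om|=2E_n-4E_n/n$, the claim follows from
\[
\int_\Om|\nabla W|^2\dd x=mc|\Om|+\int_\Om\bigl(|\nabla W|^2-mc\bigr)_+\dd x-\int_\Om\bigl(mc-|\nabla W|^2\bigr)_+\dd x.\qedhere
\]
\end{proof}

\subsection{Center of mass}
The next argument combines the reflection symmetry used in \cite{Pe,FL,KS} with the antipodal symmetry of $\Sigma$.

\begin{lemma}\label{lem:center}
For every $\mu\in\Mcont(\overline\Om)$ and $u\in L^2(\mu)$, some map \eqref{eq:W} with $s\ge0$ satisfies
\[
\int_{\overline\Om}W\dd\mu=\int_{\overline\Om}uW\dd\mu=0 .
\]
\end{lemma}

\begin{proof}
Choose $L$ with $\overline\Om\subset B_L$, and restrict to $|a|\le L$. Choose $t_*$ so large that, at $t=t_*$, we have $\chi(d)=1$, $F(x)=x$, and $\phi_{d,e}(y)=1$ for all $x\in\overline\Om$. Then $W|_{\overline\Om}$ does not depend on $e$ at $t=t_*$. We may therefore replace $(e,t)\in\Sph^{n-1}\times[0,t_*]$ by $\xi=(1-t/t_*)e\in\overline B$.

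Define $\Psi:\overline B\times\overline B_L\times\Sigma\to\R^n\times\R^n\times\R^2$ by
\[
\Psi=\Bigl(\int W'\dd\mu,\ \int uW'\dd\mu,\ \int(1,u)\,W_{n+1}\dd\mu\Bigr).
\]
Along any convergent sequence of parameters, $W$ converges pointwise outside at most two points, also when $s\to0$. Since $\mu$ has no atoms, $\Psi$ is continuous. It intertwines the following actions on the parameters and on the values:
\begin{align*}
(\xi,a,s,\tau,\alpha)&\mapsto(\xi,a,-s,-\tau,-\alpha),&(v_1,v_2,v_3)&\mapsto(v_1,v_2,-v_3),\\
(\xi,a,s,\tau,\alpha)&\mapsto(-\xi,\Refl_\xi a,s,\tau,-\alpha),&(v_1,v_2,v_3)&\mapsto(\Refl_\xi v_1,\Refl_\xi v_2,v_3).
\end{align*}
The second action is defined only for $|\xi|=1$. There $t=0$, and it replaces $y$ by $\Refl_\xi y$ while preserving $d$ and $G$.

Identify $\Sigma$ radially with $\Sph^2$. The quotient by the first action is $\overline B\times\overline B_L\times\mathbb{RP}^2$. The second action glues the face $|\xi|=1$ to itself by a free involution. We obtain a compact manifold of dimension $2n+2$ with boundary $\{|a|=L\}$, and $\Psi$ becomes a section of a vector bundle of rank $2n+2$ over it. The map
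\[
\Psi_0=\bigl(-a,\ \xi,\ (s,\tau)\bigr)
\]
has the same symmetries, so it is a section of the same bundle. It has exactly one zero in the quotient, namely $\xi=a=0$, $(s,\tau,\alpha)=\pm(0,0,\alpha_0)$. This zero is transverse.

Suppose that $\Psi$ has no zero. Since $t\ge0$, we have $|F(x)|\le|x|<L$ on $\overline\Om$. Thus $a\cdot W'\le0$ when $|a|=L$, and the linear homotopy from $\Psi$ to $\Psi_0$ has no zero on the boundary. The mod $2$ intersection number with the zero section is invariant under such homotopies. It is $0$ for $\Psi$ and $1$ for $\Psi_0$, a contradiction. The first symmetry lets us take $s\ge0$.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{The sharp weighted Neumann bound}
Let $|\Om|=2\omega_n$ and $\lambda=\lambda_2^N(\Om,\mu)$, which is finite because $\mu$ has infinite support. The symmetric difference in \eqref{eq:main} has measure at most $4\omega_n$, so we may assume $\lambda>0$.

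We first argue as in \cite[Section~2]{Vi}. Let $\mathscr H$ be the Hilbert space obtained by completing $\mathscr D(\Om)$ with respect to $\int_\Om|\nabla v|^2\dd x+\int v^2\dd\mu$. Let $\mathsf T$ be the bounded self-adjoint operator that represents $\int vw\dd\mu$. Then
\[
\qform_\mu(v,w):=\int_\Om\nabla v\cdot\nabla w\dd x-\lambda\int_{\overline\Om}vw\dd\mu=\bigl(v-(1+\lambda)\mathsf Tv,\,w\bigr)_{\mathscr H}.
\]
This form is negative definite on the spectral subspace $\mathscr N$ of $\mathsf T$ for the interval $((1+\lambda)^{-1},1]$. If $\dim\mathscr N\ge3$, approximation from $\mathscr D(\Om)$ would give $\lambda_2^N<\lambda$. Hence $\mathscr N$ is spanned by $1$ and at most one further eigenvector $u$; put $u=0$ if there is none. For $v\in\mathscr H$ with $\int v\dd\mu=\int uv\dd\mu=0$, it follows that $\qform_\mu(v,v)\ge0$, with equality only if $\qform_\mu(v,\cdot)=0$.

Choose $W$ by Lemma~\ref{lem:center}. Its coordinates belong to $\mathscr H$. Indeed, they are bounded, have finite energy, and can be cut off near the points where $y=0$, which have zero capacity and zero $\mu$-measure. Summing $\qform_\mu(W_j,W_j)\ge0$ and applying Lemma~\ref{lem:transplant}, we obtain
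\begin{equation}\label{eq:chain}
\overline\lambda_2^N(\Om,\mu)\le\int_\Om|\nabla W|^2\dd x\le2E_n .
\end{equation}
By Lemma~\ref{lem:model}, two separated model balls attain this value.

\subsection{Stability and rigidity in Theorem~\ref{thm:main}}
Put $\delta=2E_n-\overline\lambda_2^N(\Om,\mu)$. Below, $C$ denotes constants depending only on $n$. Lemma~\ref{lem:transplant} and \eqref{eq:chain} give
\begin{equation}\label{eq:deficit}
1-\chi(d)^2+S+\ell T\le C\delta,\qquad \int_\Om\bigl(mc-|\nabla W|^2\bigr)_+\dd x\le\delta .
\end{equation}
We have $\zeta_0\le\sqrt{S+\ell T}$. For $s=1$ this follows from \eqref{eq:zeta}, for $|\tau|=\beta$ from $\zeta_0=0$, and for $|\alpha|=\alpha_0$ from $\varepsilon^2\le S_0$. Hence \eqref{eq:zeta}, \eqref{eq:density}, and Lemma~\ref{lem:cutoff} yield
\[
|\nabla W|^2\le mc\,|y|^{-2}+C\sqrt\delta\qquad(|y|\ge1).
\]
Let $V=|\Om\cap\{|y|\ge1\}|$, so that $V\le2\omega_n$. For $\rho\le1$, the set $\{1\le|y|\le1+\rho\}$ has measure at most $C\rho$. Therefore
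\[
\delta\ge mc\int_{\Om\cap\{|y|\ge1\}}\bigl(1-|y|^{-2}\bigr)\dd x-C\sqrt\delta\,V\ge\frac{V^2}C-C\sqrt\delta\,V,
\]
and $V^2\le C\delta$. Let $b$ be the mirror image of $a$ in the folding hyperplane. The set $B_1(a)\cup B_1(b)$ contains $\{|y|<1\}$ and has measure at most $|\Om|$. Its symmetric difference with $\Om$ thus has measure at most $2V$. This proves \eqref{eq:main}.

Now suppose $\delta=0$. Then $\Om=B_1(a)\cup B_1(b)$ up to a null set, and the volume constraint forces the balls to be disjoint. By \eqref{eq:deficit}, $\chi(d)=1$, $\alpha=0$, and $\ell T=0$. If $s=0$, then $|\tau|=\beta$, so $W_{n+1}$ is a nonzero constant. This contradicts $\int W\dd\mu=0$. Hence $s>0$ and $\tau=-\beta$. In particular, $W$ is Lipschitz and equals $U(y/s)$ for $|y|\le s$.

Equality in \eqref{eq:chain} gives $\qform_\mu(W_j,\cdot)=0$ for each $j$, and we finish as in \cite[Section~4.2]{CLY}. Testing with $\psi W_j$, for smooth $\psi$, and summing over $j$ gives
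\begin{equation}\label{eq:measure}
\lambda\mu=\mathbf 1_\Om|\nabla W|^2\dd x .
\end{equation}
If $s<1$, then $W_{n+1}=-\varepsilon$ and $|\nabla W|>0$ on the nonempty open set $\Om\cap\{s<|y|<1\}$. A nonzero test function $\psi\ge0$ supported there would give $\qform_\mu(W_{n+1},\psi)>0$, which is impossible. Thus $s=1$, and \eqref{eq:measure} is the asserted formula for $\mu$. \qed

\subsection{Proof of Theorem~\ref{thm:higher}}\label{sec:higher}
Now let $n\ge3$ be arbitrary. Let $\mathcal K$ be the span of the coordinates of $U$. It lies in the kernel of the form $\qform[w]=\int_B(|\nabla w|^2-Qw^2)\dd x$. If $w$ is orthogonal to $1$ and to $\mathcal K$ in $L^2(Q\dd x)$, then
\begin{equation}\label{eq:gap}
\qform[w]\ge C^{-1}\|w\|_{H^1(B)}^2 .
\end{equation}
For $n\le6$, this follows from Lemma~\ref{lem:model} and discreteness of the spectrum. For $n\ge7$, we have $Q=(n-1)/r^2$. Expand $w$ in spherical harmonics, and apply Hardy's inequality to the coefficients of degrees zero and one, which have weighted mean zero. This gives
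\[
\int_B|\nabla w|^2\dd x\ge\min\Bigl\{\frac{(n-2)^2}4,\,2n\Bigr\}\int_B\frac{w^2}{r^2}\dd x .
\]
The constant exceeds $n-1$, so \eqref{eq:gap} follows; compare \cite[Lemma~3.1]{Vi}.

An element of $\mathcal K$ is determined by its boundary values $a+b\cdot\theta$. Here $b\in\R^n$ and $a\in\R$, with $a=0$ when $n\ge7$.

\emph{Step 1: linear algebra.} Let $\mathbf n_1,\mathbf n_2,\mathbf n_3$ be unit vectors in a plane $\Pi$ at mutual angles $2\pi/3$. Let $\mathbf t_i\in\Pi$ be a unit vector orthogonal to $\mathbf n_i$, and put $e_{ij}=(\mathbf n_j-\mathbf n_i)/\sqrt3$. For $v=(v_1,v_2,v_3)\in\mathcal K^3$ with boundary data $(a_i,b_i)$, set
\[
\mathcal F(v)=\sum_{i<j}\Bigl(\bigl|a_i-a_j+(b_i+b_j)\cdot e_{ij}\bigr|^2+\bigl|\operatorname{proj}_{e_{ij}^\perp}(b_i-b_j)\bigr|^2\Bigr).
\]
If $\mathcal F(v)=0$, each difference $b_j-b_i$ is parallel to $e_{ij}$. These differences sum to zero around the triangle. Hence, for some $a,\varkappa\in\R$ and $b\in\R^n$,
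\[
b_i=b+\varkappa\,\mathbf n_i,\qquad a_i=a+\tfrac2{\sqrt3}\,b\cdot\mathbf n_i .
\]
Consider the quadratic forms
\begin{gather*}
P_i^0=a_i^2+|b_i|^2-(n+\cot^2\vartheta_n)(b_i\cdot\mathbf t_i)^2,\\
P_i^1=a_i\,(b_i\cdot\mathbf n_i),\qquad P_i^2=(b_i\cdot\mathbf n_i)^2-(b_i\cdot\mathbf t_i)^2 .
\end{gather*}
Each has trace zero in the basis of $\mathcal K$ given by the coordinates of $U$. On $\ker\mathcal F$ we find
\begin{align*}
\textstyle\sum_iP_i^2&=3\varkappa^2,\\
\textstyle\sum_iP_i^1&=\sqrt3\,|\operatorname{proj}_\Pi b|^2&&\text{if }\varkappa=0,\\
\textstyle\sum_iP_i^0&=3(a^2+|b|^2)&&\text{if }\varkappa=0\text{ and }b\perp\Pi .
\end{align*}
In finite dimensions, a form that is positive definite on the kernel of a nonnegative form becomes positive definite after adding a large multiple of the latter. Applying this three times, we obtain $K_1,K_2,K_3>0$ such that $P_i=P_i^0+K_1P_i^1+K_2P_i^2$ satisfies
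\begin{equation}\label{eq:positive}
\sum_iP_i(v_i)+K_3\mathcal F(v)\ge C^{-1}|v|^2\qquad(v\in\mathcal K^3).
\end{equation}

The image of the annulus $\{1/4<r<1/2\}$ under $U$ is open in the target sphere. So the products $U_jU_l$, $j\le l$, are linearly independent there. We can therefore choose smooth functions $\psi_i$, supported in this annulus, with
\[
\int_B\psi_iv^2\dd x=P_i(v)\qquad(v\in\mathcal K).
\]
Since $|U|=1$ and $P_i$ has trace zero, $\int_B\psi_i\dd x=0$.

\emph{Step 2: the domain and the measure.} For small $\rho>0$, put
\[
x_i=\tfrac2{\sqrt3}\cos\rho\ \mathbf n_i,\qquad \Om_\rho=\bigcup_{i=1}^3B_1(x_i),\qquad t=\rho^{n+1/2}.
\]
The domain $\Om_\rho$ is Lipschitz, and $|\Om_\rho|\le3\omega_n$. Up to a null set it is the disjoint union of the sets $x_i+B^i$, where $B^i=\{x\in B:x\cdot e_{ij}<\cos\rho\text{ for }j\ne i\}$.

Let $\mathcal C_{ij}=\{\theta\in\Sph^{n-1}:\theta\cdot e_{ij}>\cos\rho\}$. Put $\delta_i(\theta)=1-\cos\rho/(\theta\cdot e_{ij})$ on $\mathcal C_{ij}$, and $\delta_i=0$ outside these two caps. Then $\delta_i=O(\rho^2)$ and $\nabla\delta_i=O(\rho)$. The map
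\[
\Theta_i(r\theta)=\bigl(r-\rho^{-1}(r-1+\rho)_+\,\delta_i(\theta)\bigr)\theta
\]
is bi-Lipschitz from $B$ onto $B^i$, with $|D\Theta_i-I|\le C\rho$. It is the identity outside a set $Z_i\subset\{r>1-\rho\}$ of measure $O(\rho^n)$. Moreover,
\begin{equation}\label{eq:glue}
x_i+\Theta_i(\theta)=x_j+\Theta_j(\Refl_{e_{ij}}\theta)\qquad(\theta\in\mathcal C_{ij}).
\end{equation}
Let $\mu$ be the sum of the push-forwards of $(Q-t\psi_i)\dd x$ under the maps $x_i+\Theta_i$. For small $\rho$, it is positive and absolutely continuous, with mass $3E_n$.

\emph{Step 3: the eigenvalue.} For $u\in\mathscr D(\Om_\rho)$, put $u_i=u(x_i+\Theta_i)$, and impose the three conditions $\int_BQu_i\dd x=0$. Write $u_i=v_i+w_i$, with $v_i\in\mathcal K$ and $w_i$ as in \eqref{eq:gap}. Let $\|w\|^2=\sum_i\|w_i\|_{H^1}^2$. The gradients of the $v_i$ are bounded by $C|v|$ near $\partial B$. A change of variables, \eqref{eq:gap}, and Young's inequality give, for small $\rho$,
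\begin{equation}\label{eq:lower}
\begin{aligned}
\int_{\Om_\rho}|\nabla u|^2\dd x-\int u^2\dd\mu
&\ge\sum_i\Bigl(\qform[w_i]-C\rho\int_{Z_i}|\nabla u_i|^2\dd x+t\int_B\psi_iu_i^2\dd x\Bigr)\\
&\ge C^{-1}\|w\|^2+t\sum_iP_i(v_i)-C(\rho^{n+1}+t^2)|v|^2 .
\end{aligned}
\end{equation}

Consider the jump $J_{ij}(\theta)=v_i(\theta)-v_j(\Refl_{e_{ij}}\theta)$. By \eqref{eq:glue}, it equals $w_j(\Refl_{e_{ij}}\theta)-w_i(\theta)$ on $\mathcal C_{ij}$. The trace embedding $H^1(B)\subset L^{2(n-1)/(n-2)}(\partial B)$ and H\"older's inequality give
\[
\int_{\mathcal C_{ij}}J_{ij}^2\le C\rho\|w\|^2 .
\]
The value and the tangential gradient of $J_{ij}$ at $e_{ij}$ are the two quantities that appear in $\mathcal F$. Taylor expansion and the symmetry of the cap therefore give
\[
\sum_{i<j}\int_{\mathcal C_{ij}}J_{ij}^2\ge C^{-1}\rho^{n+1}\mathcal F(v)-C\rho^{n+3}|v|^2 .
\]
Hence $t\mathcal F(v)\le C\rho^{1/2}\|w\|^2+Ct\rho^2|v|^2$. Combine this with \eqref{eq:positive} and \eqref{eq:lower}. Since $\rho^{n+1}+t^2=o(t)$, we obtain for small $\rho$
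\[
\int_{\Om_\rho}|\nabla u|^2\dd x-\int u^2\dd\mu\ge C^{-1}t\bigl(|v|^2+\|w\|^2\bigr)\ge c_1t\int u^2\dd\mu
\]
with $c_1>0$. For $n\ge7$ the last step uses Hardy's inequality. Only three linear conditions were imposed, so $\lambda_3^N(\Om_\rho,\mu)\ge1+c_1t$. This proves the case $k=3$.

For $k>3$, give $\Om_\rho$ the measure $(1+c_1t)\mu$ and add $k-3$ separated copies of $(B,Q\dd x)$. The resulting pair has $\lambda_k^N\ge1$, mass greater than $kE_n$, and volume at most $k\omega_n$. \qed

\subsection{Proof of Corollary~\ref{cor:steklov}}
Apply Theorem~\ref{thm:main}, after a dilation, to the boundary measure of $\Om$. This gives the non-strict form of \eqref{eq:steklov}. Equality is impossible, because by \eqref{eq:measure} an extremal measure gives no mass to $\partial\Om$.

For the other assertions we use the homogenization theorem of \cite{GKL}, as stated in \cite[Proposition~1.4]{Vi}. For every bounded $C^1$ domain $\Om'$, it provides $C^1$ domains $\Om_j\subset\Om'$ with
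\[
|\Om_j|\to|\Om'|,\qquad \sigma_k(\Om_j)|\partial\Om_j|\to\sup_{0\le\varrho\in L^1(\Om')}\overline\lambda_k^N(\Om',\varrho\dd x).
\]
Let $(\Om,\mu)$ consist of two model balls if $k=2$, and let it be the pair from Theorem~\ref{thm:higher} if $k\ge3$. Choose a smooth domain $\Om'\supset\overline\Om$ with volume arbitrarily close to $|\Om|$. Restriction of test functions shows that $\lambda_k^N(\Om',\mu)\ge\lambda_k^N(\Om,\mu)$. Hence the supremum of the normalized $k$th Steklov eigenvalue over bounded $C^1$ domains is at least $\overline\lambda_k^N(\Om,\mu)|\Om|^{(2-n)/n}$. This number equals $2^{2/n}C_n$ for $k=2$ and exceeds $k^{2/n}C_n$ for $k\ge3$. \qed

\begin{thebibliography}{CLY26}

\bibitem[BP12]{BP} L. Brasco and A. Pratelli, \emph{Sharp stability of some spectral inequalities}, Geom. Funct. Anal. \textbf{22} (2012), 107--135.

\bibitem[BH19]{BH} D. Bucur and A. Henrot, \emph{Maximization of the second non-trivial Neumann eigenvalue}, Acta Math. \textbf{222} (2019), 337--361.

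\bibitem[CLV26]{CLV} D. Chen, H. Liu, and D. Vinokurov, \emph{$p$-Harmonic maps and maximization of the second weighted eigenvalue on spheres}, arXiv:2612.36262.

\bibitem[CLY26]{CLY} D. Chen, H. Liu, and C. Yang, \emph{Isoperimetric bounds for the weighted Neumann and Steklov eigenvalues in dimensions three through six}, arXiv preprint, September 2026.

\bibitem[CEG11]{CEG} B. Colbois, A. El Soufi, and A. Girouard, \emph{Isoperimetric control of the Steklov spectrum}, J. Funct. Anal. \textbf{261} (2011), 1384--1399.

\bibitem[FL20]{FL} P. Freitas and R. S. Laugesen, \emph{Two balls maximize the third Neumann eigenvalue in hyperbolic space}, arXiv:2009.09980.

\bibitem[GKL21]{GKL} A. Girouard, M. Karpukhin, and J. Lagac\'e, \emph{Continuity of eigenvalues and shape optimisation for Laplace and Steklov problems}, Geom. Funct. Anal. \textbf{31} (2021), 513--561.

\bibitem[GNP09]{GNP} A. Girouard, N. Nadirashvili, and I. Polterovich, \emph{Maximization of the second positive Neumann eigenvalue for planar domains}, J. Differential Geom. \textbf{83} (2009), 637--662.

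\bibitem[JK83]{JK} W. J\"ager and H. Kaul, \emph{Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems}, J. Reine Angew. Math. \textbf{343} (1983), 146--161.

\bibitem[Ji26]{Ji} Z. Ji, \emph{On P\'olya's conjecture and the optimization of Neumann eigenvalues}, arXiv:2612.21744.

\bibitem[KS24]{KS} M. Karpukhin and D. Stern, \emph{Min-max harmonic maps and a new characterization of conformal eigenvalues}, J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem[Lia24]{Li} X. Liao, \emph{Stability of the second non-trivial eigenvalue of the Neumann Laplacian}, arXiv:2405.20050.

\bibitem[Nad02]{Na} N. Nadirashvili, \emph{Isoperimetric inequality for the second eigenvalue of a sphere}, J. Differential Geom. \textbf{61} (2002), 335--340.

\bibitem[Pet14]{Pe} R. Petrides, \emph{Maximization of the second conformal eigenvalue of spheres}, Proc. Amer. Math. Soc. \textbf{142} (2014), 2385--2394.

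\bibitem[Sze54]{Sz} G. Szeg\H{o}, \emph{Inequalities for certain eigenvalues of a membrane of given area}, J. Rational Mech. Anal. \textbf{3} (1954), 343--356.

\bibitem[Vin26]{Vi} D. Vinokurov, \emph{Geometric bounds for Steklov and weighted Neumann eigenvalues on Euclidean domains}, arXiv:2604.03418.

\bibitem[Wei56]{We} H. F. Weinberger, \emph{An isoperimetric inequality for the $N$-dimensional free membrane problem}, J. Rational Mech. Anal. \textbf{5} (1956), 633--636.

\end{thebibliography}

\end{document}
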